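# A Giné–Zinn theorem for permutation and bootstrap tests of independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Bouret, Fromont and Reynaud-Bouret proved that the permutation distribution of one linear independence statistic converges in Wasserstein distance, in probability, under fourth moment conditions, even when the data are dependent. We give necessary and sufficient conditions for almost sure Wasserstein convergence of the whole permutation process, indexed by a class of functions. We also show that weak convergence in probability is equivalent to a Donsker property under the product of the marginals. This settles a problem left open by van der Vaart and Wellner. The same characterizations hold for the bootstrap from the product of the empirical marginals. The convergence extends to nonlinear U-processes of every order.

## 1. Results

### Setting

Let $(X_i,Y_i)$ be i.i.d. with law $P$ on a product $\mathcal X\times\mathcal Y$ of measurable spaces. Let $\mu,\nu$ be the marginals, let $Q=\mu\otimes\nu$, and let $\zeta_1,\zeta_2,\dots$ be i.i.d. with law $Q$. The dependence between $X_i$ and $Y_i$ is arbitrary.

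Let $\sigma,\tau:[n]\to[n]$ be independent of each other and of the data. They are uniform permutations in the *permutation scheme* and uniform maps in the *bootstrap scheme*. The resample is $Z_l^*=(X_{\sigma(l)},Y_{\tau(l)})$, $l\le n$. The symbols $\Pr^*,E^*,\mathcal L^*$ denote probability, expectation and law given the data.

Let $T$ be countable and $B=\ell^\infty(T)$. We view a class $(f_t)_{t\in T}$ of measurable functions as a map $f:\mathcal X\times\mathcal Y\to B$, so that $\|f\|$ is its envelope. Measurability and integrals are coordinatewise. The independence process is
$$\mathbb Z_nf=\frac1{\sqrt n}\Big(\sum_{i}f(X_i,Y_i)-\frac1n\sum_{i,j}f(X_i,Y_j)\Big),$$
and $\mathbb Z_n^*f$ is the same expression computed from the resample. If $Q\|f\|<\infty$, put
$$f^\circ(x,y)=f(x,y)-\int f(x,\cdot)\,d\nu-\int f(\cdot,y)\,d\mu+Qf,$$
where a partial integral is set to zero if the envelope of its integrand is not integrable. Then $\mathbb Z_n^*f=\mathbb Z_n^*f^\circ$.

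The class $f^\circ$ is *$Q$-Donsker* if $k^{-1/2}\sum_{i\le k}f^\circ(\zeta_i)$ converges weakly in $B$ to a tight Gaussian law. We denote that law by $\gamma_f$. For tight laws on $B$, define
$$W_0=\inf E(\|U-V\|\wedge1),\qquad W_2=\inf\,(E\|U-V\|^2)^{1/2},$$
with infima over couplings. The distance $W_0$ metrizes weak convergence.

### Previous results

Albert, Bouret, Fromont and Reynaud-Bouret [1] work with point processes and a single real kernel of order two.

* Their permutation theorem [1, Theorem 4.1] covers only linear kernels, that is, $\mathbb Z_n^*\varphi$ for one real function $\varphi$. It gives $W_2$-convergence in probability if $\varphi\in L^4(P)\cap L^4(Q)$ and the limit is nondegenerate.
* Their bootstrap theorem [1, Theorem 3.1] gives almost sure $W_2$-convergence for centred kernels that are continuous almost everywhere.

They name the extension to suprema over kernels as a main open question.

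For processes, Romano [14] treated VC classes of sets, with a permutation limit theorem under the null. Van der Vaart and Wellner [15, §3.8] treated the bootstrap for product classes under uniform entropy conditions. They left open the behaviour of the permutation process under dependence; see also [1, §4.2]. Derumigny, Galanis, Schipper and van der Vaart [4] recently gave sufficient conditions for the bootstrap, again for product classes. Zhou and Müller [16] point out the difficulty of analysing full permutations under dependence and use a modified scheme.

There are also results for particular statistics. For example, [12] gives the bootstrap limit of the Hilbert–Schmidt independence criterion (HSIC), and [13] proves that its permutation test is consistent. For Efron's ordinary bootstrap, necessary and sufficient conditions are due to Giné and Zinn [6]. I know of no such characterization for either scheme considered here.

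### New results

Limit laws below are nonrandom.

**Theorem 1.** Let $Q\|f\|<\infty$. For each of the two schemes:

**(a)** Suppose $P\|f\|<\infty$. Then $\mathcal L^*(\mathbb Z_n^*f)$ converges in $W_0$, in probability, to a tight law if and only if $f^\circ$ is $Q$-Donsker.

**(b)** $\mathcal L^*(\mathbb Z_n^*f)$ converges in $W_2$, almost surely, to a tight law with finite second moment if and only if
$$f^\circ\text{ is }Q\text{-Donsker},\qquad Q\|f^\circ\|^2<\infty,\qquad P\|f\|<\infty.\tag{1}$$

In both cases the limit is $\gamma_f$.

No entropy condition or product structure is needed. Apart from its marginals, $P$ enters only through a first moment.

Now let $h:(\mathcal X\times\mathcal Y)^m\to B$ be symmetric, with $m\ge2$. Assume
$$E\|h((X_{i_1},Y_{j_1}),\dots,(X_{i_m},Y_{j_m}))\|^2<\infty\quad\text{for all choices of indices}.\tag{2}$$
Put
$$h_1(z)=\int h(z,\cdot)\,dQ^{m-1}-Q^mh,\qquad \kappa(z_1,\dots,z_m)=h(z_1,\dots,z_m)-Q^mh-\sum_rh_1(z_r).$$
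We write $U_n$ for the average of a kernel over ordered tuples of distinct observations among the first $n$. The same averages for the resample and for $\zeta_1,\dots,\zeta_n$ are $U_n^*$ and $U_n^\zeta$. Let $\bar U_n^*h$ be the average of $U_n^*h$ over the $n!$ ways of re-pairing the resampled $X$'s and $Y$'s.

**Theorem 2.** Assume (2), that $h_1^\circ$ is $Q$-Donsker, and that $E\|U_k^\zeta\kappa\|^2=O(k^{-1-\delta})$ for some $\delta\in(0,1]$. Then, for both schemes,
$$W_2\Big(\mathcal L^*\big(\sqrt n\,(U_n^*h-\bar U_n^*h)\big),\ \gamma_{mh_1}\Big)\to0\quad\text{almost surely}.$$

The last two hypotheses concern only i.i.d. sampling under the null. For a single kernel they follow from (2), with $\delta=1$, by Hoeffding's variance formula. They also hold for VC-type classes with a square-integrable envelope, by the standard maximal inequalities for U-processes [3, §5]. The conditions of Theorem 2 are not claimed to be necessary.

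The next corollary strengthens both main theorems of [1]. For $m=2$, condition (2) is their moment assumption. Their empirical centring assumption is that, for all $n$ and all points $x_i,y_j$,
$$\sum_{i,j,i',j'\le n}h((x_i,y_j),(x_{i'},y_{j'}))=0.\tag{3}$$

**Corollary 3.** For both schemes:

**(i)** If a real symmetric kernel $h$ of order two satisfies (2) and (3), then $\mathcal L^*(\sqrt nU_n^*h)\to N(0,4Qh_1^2)$ in $W_2$, almost surely. Its $W_2$-distance to the null law $\mathcal L(\sqrt nU_n^\zeta h)$ also tends to zero almost surely.

**(ii)** For $\varphi\in L^1(Q)$, let
$$h_\varphi((x,y),(x',y'))=\tfrac12\big[\varphi(x,y)+\varphi(x',y')-\varphi(x,y')-\varphi(x',y)\big].$$
Then $\mathcal L^*(\sqrt nU_n^*h_\varphi)$ converges almost surely in $W_2$ if and only if $\varphi^\circ\in L^2(Q)$ and $\varphi\in L^1(P)$. The limit is $N(0,Q(\varphi^\circ)^2)$.

### Method

We regard the resample as a graph whose vertices are the observations. Pairwise disjoint edges carry an exact i.i.d. sample from $Q$, whatever $P$ is. Averaging over vertex labels turns functions of that sample into reverse martingales in the data, and this gives almost sure bounds.

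Splitting dependent sums by graph colouring is a known device [10]. Lemma 6 strengthens the estimate behind the conditional multiplier theorem of Ledoux, Talagrand and Zinn [11, Chapter 10], using the self-bounding property of Rademacher averages [2]. A scalar randomization inequality related to Lemma 5 appears in [17].

## 2. Tools

Throughout, $C$ is a constant that is absolute or depends only on $m$, and $\mathbb D=\{1,2,4,\dots\}$. We use four standard facts.

**(D) Donsker criterion** [15, §1.5 and Lemma 2.3.11]. A *discretization* is a map $p:B\to B$ of the form $(pz)_t=z_{\iota(t)}$, where $\iota:T\to T$ has finite range. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. and centred in $B$, and let $G_k=k^{-1/2}\sum_{i\le k}\xi_i$. Then $\xi$ is Donsker if and only if its coordinates are square-integrable and, for each $\epsilon>0$, some $p$ satisfies
$$\limsup_k\Pr(\|G_k-pG_k\|>\epsilon)\le\epsilon.$$
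In that case $p$ can be chosen so that $\limsup_kE\|G_k-pG_k\|\le\epsilon$ and $E\|G-pG\|^2\le\epsilon^2$, where $G$ is the Gaussian limit.

By Jensen's inequality, it follows that conditional expectation preserves the Donsker property. In particular, if $f$ is $Q$-Donsker, so is $f^\circ$.

**(U) U-statistics** [9]. For an integrable kernel $\psi$ of order $d$, the sequence $U_n\psi$ is a reverse martingale converging almost surely to $E\psi$. Also $\operatorname{Var}U_n\psi\le(d/n)E\psi^2$.

**(V) Variance inequalities.** For a function $\phi$ of independent variables, $\operatorname{Var}\phi\le\sum_lE(\phi-\phi_l)^2$ whenever $\phi_l$ does not depend on the $l$th variable (Efron–Stein; see [2]). For a uniform permutation $\pi$, the spectral gap of random transpositions [5] gives
$$\operatorname{Var}\phi(\pi)\le\frac1n\sum_{i<j}E\big(\phi(\pi)-\phi(\pi\circ(i\,j))\big)_+^2.$$

**(H) Combinatorial central limit theorem** [8]. If a real $n\times n$ array $a$ has zero row and column sums, then $\sum_ia_{i\pi(i)}$ has mean zero and variance $(n-1)^{-1}\sum a_{ij}^2$. After standardization it is asymptotically normal if $\max a_{ij}^2=o(n^{-1}\sum a_{ij}^2)$.

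For $v_1,\dots,v_k\in B$ and independent uniform signs $\varepsilon_l$, let
$$R(v_1,\dots,v_k)=E_\varepsilon\Big\|\sum_l\varepsilon_lv_l\Big\|.$$
This quantity is subadditive under splitting the list. It does not increase when vectors are deleted.

**Lemma 4.** There are weights $0\le w_l\le\|v_l\|$ with sum $R(v_1,\dots,v_k)$ such that deleting the vectors with indices in any set $I$ decreases $R$ by at most $\sum_{l\in I}w_l$.

*Proof.* For each sign vector choose a functional $\lambda_\varepsilon$ of norm at most one that norms $\sum\varepsilon_lv_l$. Put $w_l=E_\varepsilon[\varepsilon_l\lambda_\varepsilon(v_l)]$. Then $\sum w_l=R$, $|w_l|\le\|v_l\|$, and $R((v_l)_{l\notin I})\ge\sum_{l\notin I}w_l$. Taking $I=\{l\}$ and using monotonicity gives $w_l\ge0$. ∎

## 3. Resampling a fixed array

In both schemes, for all permutations $\alpha,\beta$ of $[n]$,
$$(\sigma\alpha,\tau\beta)\overset d=(\sigma,\tau)\overset d=(\alpha\sigma,\alpha\tau).\tag{4}$$
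Fix an array $a_{ij}\in B$ with $n\ge2$. Put
$$b_{l,l'}=a_{\sigma(l)\tau(l')},\qquad S=\sum_lb_{l,l}-\frac1n\sum_{l,l'}b_{l,l'}.$$
For $a_{ij}=f(X_i,Y_j)$ we have $S=\sqrt n\,\mathbb Z_n^*f$.

For $r\le k=\lfloor n/2\rfloor$, define the $r$th *block* and its contrast by
$$J_r=(\sigma(2r-1),\tau(2r-1),\sigma(2r),\tau(2r)),$$
$$D_r=b_{2r-1,2r-1}+b_{2r,2r}-b_{2r-1,2r}-b_{2r,2r-1}.$$
*Flipping* block $r$ means exchanging $\tau(2r-1)$ and $\tau(2r)$. This preserves the law of $(\sigma,\tau)$ and changes the sign of $D_r$ alone. Moreover,
$$\Sigma:=\sum_{r\le k}D_r=S-S',\qquad S'\overset d=S,\tag{5}$$
where $S'$ is obtained by flipping every block.

**Lemma 5.** With $R=R(b_{1,1},\dots,b_{n,n})$,
$$E\|S\|\le4ER,\qquad E\|S\|^2\le C(ER)^2+CE\max_l\|b_{l,l}\|^2.$$

*Proof.* We have $\sum_{l\ne l'}(b_{l,l}+b_{l',l'}-b_{l,l'}-b_{l',l})=2nS$. Hence the average of $\Sigma$ over the reorderings $(\sigma\alpha,\tau\alpha)$ is $\frac{2k}{n-1}S$, and $2k\ge n-1$. For $q=1,2$, Jensen's inequality and sign symmetry give
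$$E\|S\|^q\le E\|\Sigma\|^q=E\Big\|\sum_r\varepsilon_rD_r\Big\|^q\le4^qE\Big\|\sum_{l\le n}\varepsilon_lb_{l,l}\Big\|^q.$$
The last step holds because, by (4), each of the four sequences making up $(D_r)$ has the law of $(b_{r,r})_{r\le k}$. This proves the first bound. With the Khintchine–Kahane inequality [11, Theorem 4.7], it also gives $E\|S\|^2\le CER^2$.

Let $b=\max_l\|b_{l,l}\|$. For the bootstrap, (V) and Lemma 4 give $\operatorname{Var}R\le E\sum w_l^2\le E[bR]$. For the permutation scheme, $R$ is a function of the uniform permutation $\tau\sigma^{-1}$, and a transposition replaces two of the vectors. Thus
$$\operatorname{Var}R\le\frac1nE\sum_{i<j}(w_i+w_j)^2\le2E[bR].$$
Since $2bR\le R^2/2+2b^2$, in both cases $ER^2\le2(ER)^2+4Eb^2$. ∎

Let $\tilde a$ be $a$ with its row and column means subtracted and its grand mean added. Replacing $a$ by $\tilde a$ does not change $S$. For real arrays,
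$$ES^2=\frac1{n-1}\sum\tilde a_{ij}^2\quad\text{(permutation)},\qquad ES^2=\frac{n-1}{n^2}\sum\tilde a_{ij}^2\quad\text{(bootstrap)}.\tag{6}$$
The first formula is in (H). The second holds because, for the bootstrap, the $n^2$ variables $\tilde a_{\sigma(l)\tau(l')}$ are orthogonal, each with second moment $n^{-2}\sum\tilde a_{ij}^2$.

## 4. From independent samples to the resample

**Lemma 6.** Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. in $B$ with $E\|\xi\|^2<\infty$. Let $R_k=R(\xi_1,\dots,\xi_k)$ and suppose $\rho=\limsup ER_k/\sqrt k<\infty$. Then, for every $s>2\rho$,
$$\sum_{k\in\mathbb D}E\big(R_k/\sqrt k-s\big)_+<\infty.$$

*Proof.* For given $k$, let $\xi_l'=\xi_l1\{\|\xi_l\|\le\sqrt k\}$ and $R'=R(\xi_1',\dots,\xi_k')\le R_k$. Summing geometric series gives
$$\sum_{k\in\mathbb D}E\Big[\sqrt k\,\|\xi\|1\{\|\xi\|>\sqrt k\}+\frac{\|\xi\|^3}{\sqrt k}1\{\|\xi\|\le\sqrt k\}\Big]\le CE\|\xi\|^2.\tag{7}$$
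The first term bounds $E(R_k-R')/\sqrt k$, so it suffices to treat $R'$.

Put $\phi=(R'-2ER')_+^2$. Define $\phi_l$ by deleting $\xi_l'$ from $R'$ and keeping the constant $2ER'$. By Lemma 4 and Cauchy–Schwarz,
$$0\le\phi-\phi_l\le2\sqrt\phi\,w_l,\qquad \sum_lw_l^2\le V:=\Big(R'\sum_l\|\xi_l'\|^3\Big)^{1/2}.$$
Thus $\operatorname{Var}\phi\le4E[\phi V]$ by (V).

Markov's inequality gives $\Pr(\phi>0)\le1/2$, so $(E\phi)^2\le E\phi^2/2$. Therefore $E\phi^2\le8E[\phi V]$, and Cauchy–Schwarz yields
$$E\phi^2\le64EV^2\le64k\,(ER'+\sqrt k)\,E\|\xi_1'\|^3.$$
The last step uses $R'\le R(\xi_2',\dots,\xi_k')+\sqrt k$ and independence. Since $ER'=O(\sqrt k)$, (7) shows that $\sum_{k\in\mathbb D}k^{-2}E\phi^2<\infty$.

For some $\eta>0$ and all large $k$ we have $2ER'/\sqrt k\le s-\eta$. For such $k$, $(R'/\sqrt k-s)_+\le\eta^{-3}k^{-2}\phi^2$. ∎

### Matching averages

Regard $(\sigma(l),\tau(l))$, $l\le n$, as directed edges on the vertex set $[n]$. A *matching* is a set of pairwise vertex-disjoint edges, none of which is a loop. The *pattern* $\mathcal E$ records which of the $2n$ values $\sigma(l),\tau(l)$ are equal. By (4), given $\mathcal E$, the vertices that occur are labelled by a uniform injection into $[n]$.

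For $\Psi\ge0$ on $(\mathcal X\times\mathcal Y)^k$ and $n\ge2k$, let $A_n\Psi$ be the average of
$$\Psi\big((X_{i_1},Y_{j_1}),\dots,(X_{i_k},Y_{j_k})\big)$$
over all $2k$-tuples of distinct indices in $[n]$. If $M$ is a set of $k$ edge indices that forms a matching in the pattern $\mathcal E$, then
$$E^*\big[\Psi((Z_l^*)_{l\in M})\mid\mathcal E\big]=A_n\Psi.\tag{8}$$

The average $A_n\Psi$ is a U-statistic of order $2k$. Its mean is $Q^k\Psi$, whatever the dependence in $P$. Since $A_n\Psi\le s+A_n(\Psi-s)_+$, Doob's maximal inequality gives, for $s\ge0$ and $t>0$,
$$\Pr\Big(\sup_{n\ge2k}A_n\Psi>s+t\Big)\le t^{-1}Q^k(\Psi-s)_+.\tag{9}$$

For $u:\mathcal X\times\mathcal Y\to B$, put
$$\rho(u)=\limsup_kk^{-1/2}ER(u(\zeta_1),\dots,u(\zeta_k)).$$

**Proposition 7.** Suppose $Q\|u\|+P\|u\|<\infty$. For both schemes,
$$\limsup_nE\|\mathbb Z_n^*u\|\le C\rho(u).$$
If also $Q\|u\|^2<\infty$, then almost surely
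$$\limsup_nE^*\|\mathbb Z_n^*u\|^2\le C\rho(u)^2.$$

*Proof.* Assume $\rho(u)<\infty$. Colour the non-loop edges in order. Give each the least colour in $\{0,1,\dots\}$ not used by an earlier edge that meets it. The colour classes $M_c$ are matchings determined by $\mathcal E$.

An edge of colour $c$ meets at least $c$ other edges. For the bootstrap, this has probability at most $\binom nc(4/n)^c\le4^c/c!$. For permutations an edge meets at most two others, so the bound $4^c/c!$ holds too. Hence $E|M_c|\le n4^c/c!$. By concavity,
$$E\sum_c|M_c|^{1/2}\le C\sqrt n,\qquad E\#\{c:M_c\ne\emptyset\}\le E\sum_c|M_c|^{1/4}\le Cn^{1/4}.\tag{10}$$

Let $\Psi_k(z_1,\dots,z_k)=R(u(z_1),\dots,u(z_k))$ and $R^*=\Psi_n(Z_1^*,\dots,Z_n^*)$. Subadditivity and (8) give
$$E^*R^*\le\frac1n\sum_i\|u(X_i,Y_i)\|+E^*\sum_{c:M_c\ne\emptyset}A_n\Psi_{|M_c|}.\tag{11}$$
The first term accounts for the loops. It is bounded in mean and almost surely.

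For $s>\rho(u)$ there is a finite $K$ such that $EA_n\Psi_k=Q^k\Psi_k\le s\sqrt k+K$ for all $k$. Then (10) and (11) give $\limsup ER^*/\sqrt n\le Cs$. Lemma 5 proves the first assertion.

Now let $Q\|u\|^2<\infty$ and $s>2\rho(u)$. Apply Lemma 6 at a level between $2\rho(u)$ and $s$, then (9) and Borel–Cantelli. Almost surely,
$$\sup_{n\ge2k}A_n\Psi_k\le s\sqrt k\quad\text{for all large }k\in\mathbb D.$$
Each of these suprema is finite. If $k'\le k\le2k'$, covering $[k]$ by two sets of size $k'$ gives $A_n\Psi_k\le2A_n\Psi_{k'}$. So there is an almost surely finite $K$, depending only on the data sequence, such that
$$A_n\Psi_k\le2s\sqrt k+K\qquad\text{for all }k\ge1,\ n\ge2k.$$
By (10) and (11), $\limsup E^*R^*/\sqrt n\le Cs$ almost surely.

It remains to control the maximum in Lemma 5. For every $L$,
$$\frac1nE^*\max_l\|u(Z_l^*)\|^2\le\frac{L^2}n+\frac1{n^2}\sum_{i\ne j}\big(\|u\|^21\{\|u\|>L\}\big)(X_i,Y_j)+\frac1{n^2}\sum_i\|u(X_i,Y_i)\|^2.$$
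Since $P\|u\|<\infty$, almost surely $\max_{i\le n}\|u(X_i,Y_i)\|=o(n)$ and $\sum_{i\le n}\|u(X_i,Y_i)\|=O(n)$. So the last term tends to zero. The middle term tends to $Q(\|u\|^21\{\|u\|>L\})$ by (U). Letting $L\to\infty$ shows that the left side tends to zero almost surely. Lemma 5 completes the proof. ∎

## 5. Sufficiency in Theorem 1

**Bounded finite classes.** First let $v$ be real and bounded, and let $a_{ij}=v(X_i,Y_j)$. Then
$$\frac1{n^2}\sum\tilde a_{ij}^2=\frac1{n^2}\sum a_{ij}^2-\frac1{n^3}\sum a_{ij}a_{ij'}-\frac1{n^3}\sum a_{ij}a_{i'j}+\Big(\frac1{n^2}\sum a_{ij}\Big)^2.$$
Terms with repeated indices are negligible. By (U), the expression converges almost surely to $Q(v^\circ)^2$. By (6), so does $E^*(\mathbb Z_n^*v)^2$.

If this limit is positive, $\mathbb Z_n^*v$ is conditionally asymptotically normal. For permutations this is (H). For the bootstrap, apply Lindeberg's theorem to $n^{-1/2}\sum_l\tilde a_{\sigma(l)\tau(l)}$; the remaining term has second moment $O(1/n)$ by orthogonality. If the limit is zero, $\mathbb Z_n^*v$ tends to zero in conditional $L^2$.

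Now let $v$ be bounded with finitely many distinct coordinates. By polarization, one null set serves for all linear combinations of the coordinates. The Cramér–Wold device and convergence of second moments give
$$W_2(\mathcal L^*(\mathbb Z_n^*v),\gamma_v)\to0\quad\text{almost surely}.\tag{12}$$

**General classes.** Let $g=f^\circ$ be $Q$-Donsker and $P\|f\|<\infty$. Then $P\|g\|\le P\|f\|+3Q\|f\|<\infty$.

Fix $\epsilon>0$. By (D) and the usual symmetrization inequality, some discretization $p$ satisfies $\rho(g-pg)\le2\epsilon$ and $W_2(\gamma_f,\gamma_{pg})\le\epsilon$. Put $v=pg\,1\{\|pg\|\le L\}$. As $L\to\infty$,
$$\rho(pg-v)^2\le\sum_{t\in\iota(T)}Q\big(g_t^21\{\|pg\|>L\}\big)\to0.$$
Also $W_2(\gamma_v,\gamma_{pg})\to0$, because these are finite-dimensional Gaussian laws with converging covariances. Fix $L$ so that $\rho(g-v)\le3\epsilon$ and $W_2(\gamma_v,\gamma_f)\le2\epsilon$.

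Couple $\mathbb Z_n^*g$ and $\mathbb Z_n^*v$ through the same resample. Proposition 7 and (12) give
$$\limsup_nE\,W_0(\mathcal L^*(\mathbb Z_n^*f),\gamma_f)\le C\epsilon.$$
If $Q\|g\|^2<\infty$, they also give $\limsup_nW_2(\mathcal L^*(\mathbb Z_n^*f),\gamma_f)\le C\epsilon$ almost surely. Let $\epsilon\to0$ along a sequence. ∎

## 6. Necessity in Theorem 1

In this section only $Q\|f\|<\infty$ is assumed, and $a_{ij}=f(X_i,Y_j)$. For independent pairs $(X,Y)$ and $(X',Y')$ with law $Q$, put
$$D=f(X,Y)+f(X',Y')-f(X,Y')-f(X',Y).$$
Then $D$ is symmetric and
$$E[D\mid X,Y]=f^\circ(X,Y).\tag{13}$$

### 6.1 The Donsker property

Take $n=128j$ and consider the first $2j$ blocks. Call one of them *clean* if its four entries are distinct and occur in none of the other $2j-1$ blocks.

Any two of the $8j$ entries coincide with probability at most $1/n$, and each coincidence spoils at most two blocks. The expected number of unclean blocks is therefore at most $64j^2/n=j/2$. So, with probability at least $1/2$, there are at least $j$ clean blocks. On this event let $I$ consist of the first $j$ clean blocks. Otherwise let $I=\emptyset$.

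The set $I$ is unchanged by flips. Hence flipping all blocks outside $I$ is an involution on the possible values of $(\sigma,\tau)$, and it preserves their uniform law. Thus $\sum_{r\in I}D_r=(\Sigma+\Sigma')/2$ with $\Sigma'\overset d=\Sigma$.

Given $(\sigma,\tau)$ with $I\ne\emptyset$, the contrasts $D_r$, $r\in I$, use $4j$ different observations. They are therefore distributed as independent copies $D^{(1)},\dots,D^{(j)}$ of $D$. Together with (5), this gives
$$\Pr\Big(\Big|\sum_{r\le j}D^{(r)}\Big|'>2s\Big)\le4\Pr(|\Sigma|'>2s)\le8\Pr(|S|'>s)\tag{14}$$
for all $s>0$ and each of the seminorms $|z|'=|z_t|$ and $|z|'=\|z-pz\|$.

Suppose $\mathcal L^*(\mathbb Z_n^*f)$ converges in $W_0$, in probability, to a tight law. Then each coordinate of $\mathbb Z_n^*f$ is unconditionally tight. By (14), so is $j^{-1/2}\sum_{r\le j}D_t^{(r)}$. The converse of the real central limit theorem [11, §10.1] gives $ED_t^2<\infty$.

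On a compact subset of $B$, the identity can be uniformly approximated by discretizations: apply a common finite partition of $T$ to a finite net. So for each $\epsilon>0$ some $p$ satisfies
$$\limsup_n\Pr(\|\mathbb Z_n^*f-p\mathbb Z_n^*f\|>\epsilon)\le\epsilon.$$
By (14) and (D), $D$ is Donsker. By (13), $f^\circ$ is $Q$-Donsker. This proves (a), and the first condition in (1).

### 6.2 The second moment under $Q$

The next lemma uses the reverse maximal inequality argument for regular martingales; compare Gundy [7].

**Lemma 8.** Let $\psi\ge0$ be a finite kernel of order four. Suppose that almost surely there is $K<\infty$ such that $U_n(\psi1\{\psi>Kn\})\le K$ for all large $n$. Then $E\psi<\infty$.

*Proof.* For $n\ge4$, the U-statistic of a nonnegative kernel on any $n$ of the first $2n$ observations is at most $\binom84=70$ times its value on all $2n$.

Choose a deterministic $K>0$ for which the assumed bound holds with positive probability. The samples with indices in $(n,2n]$, $n\in\mathbb D$, are independent. The second Borel–Cantelli lemma therefore gives, after replacing $\psi$ by $\psi/(2K)$,
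$$\sum_{n\in\mathbb D,\,n\ge4}\Pr\big(U_n(\psi1\{\psi>n\})>35\big)<\infty.\tag{15}$$
Fix $L\ge35$ with $8/(L-1)^2<1/(280L)$. Fix a dyadic $n_0\ge4$ such that the tail of (15) from $n_0$ is less than $1/(280L)$. All sums below run over dyadic $n\ge n_0$.

Suppose $E\psi=\infty$. For each $s>0$ there is $t\ge1/\Pr(\psi>s)$ such that $\phi=(\psi\wedge t)1\{\psi>s\}$ has mean one. Take $s$ so large that all nonzero values of $\phi$ exceed $2Ln_0^4$. Then $U_{n_0}\phi$ is either zero or greater than $2L$.

Let $N$ be the largest dyadic $n\ge n_0$ with $U_n\phi>2L$, if there is one. There are only finitely many such $n$, since $U_n\phi\to1$. On $\{N=n\}$ we have $U_n\phi\le70U_{2n}\phi\le140L$. The reverse martingale property gives
$$1=\sum_nE[U_{n_0}\phi;N=n]=\sum_nE[U_n\phi;N=n]\le140L\sum_n\Pr(U_n\phi>2L).$$

On the other hand, $\phi\le\psi1\{\psi>n\}+\phi1\{\phi\le n\}$. By the choice of $n_0$, (U) and Chebyshev's inequality,
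$$\sum_n\Pr(U_n\phi>2L)\le\frac1{280L}+\sum_n\frac{4E[\phi^21\{\phi\le n\}]}{n(L-1)^2}\le\frac1{280L}+\frac8{(L-1)^2}<\frac1{140L}.$$
This is a contradiction. ∎

Assume the convergence in (b). Then almost surely $E^*\|S\|^2=O(n)$. Let $V_r=\|D_r\|^2$ if $J_r$ has four distinct entries, and $V_r=0$ otherwise. Lévy's inequality for sign-symmetric sequences [11, Proposition 2.3] and (5) give
$$E^*\max_rV_r\le2E^*\|\Sigma\|^2\le Kn$$
for an almost surely finite $K>0$.

Let $\psi$ be the kernel of order four whose value on the observations indexed by $J_r$ is $\|D_r\|^2$. Then $E\psi=E\|D\|^2$. In both schemes, for large $n$:

* $J_r$ takes each value with distinct entries with probability at least $n^{-4}$;
* for $r\ne r'$, the joint law of $(J_r,J_{r'})$ is at most twice the product of its marginals.

For the second claim, the blocks are independent in the bootstrap scheme. In the permutation scheme the ratio is at most $[n(n-1)/((n-2)(n-3))]^2$.

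Put $N_t=\#\{r:V_r>t\}$. Then $E^*N_t^2\le E^*N_t+2(E^*N_t)^2$, so
$$\Pr{}^*(N_t>0)\ge\frac{E^*N_t}{1+2E^*N_t}.$$
For $t\ge t_0=4Kn$, the left side is at most $1/4$. It follows that $E^*N_t\le2\Pr^*(N_t>0)$ for such $t$. Hence, for large $n$,
$$\frac{\lfloor n/2\rfloor}2\,U_n(\psi1\{\psi>t_0\})\le\sum_rE^*[V_r;V_r>t_0]=t_0E^*N_{t_0}+\int_{t_0}^\infty E^*N_t\,dt\le2Kn.$$
Lemma 8, with $12K$ in place of $K$, gives $E\|D\|^2<\infty$. By (13), $Q\|f^\circ\|^2<\infty$.

### 6.3 The first moment under $P$

Applying (6) to each coordinate gives, almost surely,
$$\max_{i,j}\|\tilde a_{ij}\|^2\le2nE^*\|S\|^2=O(n^2).$$
Let $d_n=\max_{i\le n}\|a_{ii}\|$. Each row mean, each column mean and the grand mean of $a$ has norm at most $n^{-1}(d_n+\sum_{i\ne j}\|a_{ij}\|)$. The sum here is $O(n^2)$ by (U). So $d_n\le O(n)+3d_n/n$, and therefore $d_n=O(n)$ almost surely.

The variables $\|a_{ii}\|$ are i.i.d., so the second Borel–Cantelli lemma gives $P\|f\|<\infty$. This completes the proof of Theorem 1. ∎

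## 7. Proof of Theorem 2

By (2) and Jensen's inequality, $\|h_1\|\in L^2(P)\cap L^2(Q)$, and $\kappa$ satisfies (2). We have
$$\sqrt n\,(U_n^*h-\bar U_n^*h)=m\,\mathbb Z_n^*h_1+\sqrt n\,(U_n^*\kappa-\bar U_n^*\kappa).$$
Theorem 1 applies to the first term. By (4) and Jensen's inequality, $E^*\|\bar U_n^*\kappa\|^2\le E^*\|U_n^*\kappa\|^2$. It therefore suffices to show that $nE^*\|U_n^*\kappa\|^2\to0$ almost surely.

Call an ordered $m$-tuple of distinct edges *good* if it is a matching, and *bad* otherwise. Let $\Gamma$ and $\Gamma'$ be the sums of $\kappa(Z^*_{l_1},\dots,Z^*_{l_m})$ over good and bad tuples respectively. We show that both have conditional second moment $o(n^{2m-1})$. Below, $K$ denotes an almost surely finite variable depending only on the data sequence.

Let $\Lambda$ be the number of loops, and let $\Delta=\max_i(|\sigma^{-1}(i)|+|\tau^{-1}(i)|)$ be the maximal degree. In both schemes $E\Lambda^2\le2$. Each degree equals $2$ or is Binomial$(2n,1/n)$, so $Ee^\Delta\le Cn$. Thus $E\Delta^q=O(\log^qn)$ for every fixed $q$.

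**Bad tuples.** Their number $N$ is determined by $\mathcal E$ and is at most $C(\Lambda+\Delta)n^{m-1}$. For any tuple, $E^*[\|\kappa(Z^*_{l_1},\dots,Z^*_{l_m})\|^2\mid\mathcal E]$ is a U-statistic of the data with one of finitely many integrable kernels. By (U), it is at most $K$, uniformly in $n$ and in the tuple. Cauchy–Schwarz gives
$$E^*\|\Gamma'\|^2\le K\,EN^2=O(n^{2m-2}\log^2n).$$

**Good tuples.** For $k\ge m$, let $\Psi_k=\|U_k^\zeta\kappa\|^2$, viewed as a function of $k$ points. By (9) with $s=0$,
$$\Pr\Big(\sup_{n\ge2k}A_n\Psi_k>k^{-1-\delta/2}\Big)=O(k^{-\delta/2}).$$
This is summable over $k\in\mathbb D$. A U-statistic is the average of its values on subsamples of a given size, so $A_n\Psi_k$ is nonincreasing in $k$ by Jensen's inequality. Borel–Cantelli now gives
$$A_n\Psi_k\le Kk^{-1-\delta/2}\qquad\text{for all }k\ge m,\ n\ge2k.\tag{16}$$

Given the pattern, let each vertex choose at most one incident non-loop edge, each with probability $1/\Delta$. The choices are independent of one another, of the vertex labels and of the data. Let $M$ be the set of edges chosen by both endpoints.

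Then $M$ is a matching, and it contains each good tuple with probability exactly $\Delta^{-2m}$. So $\Gamma$ equals $\Delta^{2m}$ times the expectation, over these choices, of the sum of $\kappa$ over tuples in $M$. Jensen's inequality, (8) and (16) give
$$E^*\|\Gamma\|^2\le E^*\big[\Delta^{4m}|M|^{2m}A_n\Psi_{|M|};\,|M|\ge m\big]\le Kn^{2m-1-\delta/2}E\Delta^{4m}=o(n^{2m-1}).\qquad∎$$

## 8. Consequences

**Proof of Corollary 3.** Part (ii) follows from Theorem 1(b), because $\sqrt nU_n^*h_\varphi=\frac n{n-1}\mathbb Z_n^*\varphi$.

For (i), fix $x,x',y,y'$ and put
$$\alpha_s=s\delta_x+(1-s)\delta_{x'},\qquad\beta_t=t\delta_y+(1-t)\delta_{y'}.$$
The polynomial $(\alpha_s\otimes\beta_t)^{\otimes2}h$ has degree at most two in each of $s,t$. By (3) with $n=2$, it vanishes on $\{0,\frac12,1\}^2$, so it vanishes identically. Its coefficient of $s(1-s)t(1-t)$ in the Bernstein basis gives
$$h((x,y),(x',y'))=-h((x,y'),(x',y)).$$
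By symmetry, exchanging $x$ and $x'$ also changes the sign.

Consequently $\bar U_n^*h=0$ and $Q^2h=0$. Both partial integrals of $h_1$ vanish, so $h_1^\circ=h_1$ $Q$-almost everywhere. Theorem 2 gives the first claim. For the second, $\sqrt nU_n^\zeta h$ differs from $2n^{-1/2}\sum_ih_1(\zeta_i)$ by a term tending to zero in $L^2$. Hence it has the same $W_2$-limit. ∎

**Corollary 9 (supremum tests).** Assume (1), and let $G$ have law $\gamma_f\ne\delta_0$. For either scheme and $\alpha\in(0,1)$, let $c_n^*$ be the conditional $(1-\alpha)$-quantile of $\|\mathbb Z_n^*f\|$. Then $c_n^*$ converges almost surely to the $(1-\alpha)$-quantile of $\|G\|$. The test rejecting when $\|\mathbb Z_nf\|>c_n^*$ has asymptotic size $\alpha$ if $P=Q$. If $Pf_t\ne Qf_t$ for some $t$, it almost surely rejects for all large $n$.

*Proof.* The norm of a nonzero tight centred Gaussian element has a distribution function that is continuous and strictly increasing on $[0,\infty)$. So Theorem 1 gives convergence of the quantiles. If $P=Q$, then $\mathbb Z_nf$ has the unconditional law of the permutation process, so $\|\mathbb Z_nf\|$ converges in law to $\|G\|$. In general, $n^{-1/2}\mathbb Z_nf_t\to Pf_t-Qf_t$ almost surely by (U). ∎

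**Spike trains.** For finite point processes on $[0,1]$, let
$$f_t(x,y)=\#\{(u,v)\in x\times y:|u-v|\le t\},\qquad t\in[0,1].$$
By right continuity, the supremum over $t$ may be restricted to rationals. The subgraphs are nested, so this is a VC class, with envelope $\#x\,\#y$. Hence (1) holds as soon as $E(\#X_1)^2$ and $E(\#Y_1)^2$ are finite; the condition under $P$ follows from Cauchy–Schwarz. Corollary 9 thus covers the supremum over all delays discussed in the conclusion of [1].

**Kernel statistics.** Let $f(x,y)=\phi(x)\otimes\psi(y)$, where $\phi,\psi$ take values in separable Hilbert spaces. Embed the tensor product isometrically in $\ell^\infty(\mathbb N)$. Then $\|\mathbb Z_nf\|^2$ is $n$ times the empirical HSIC. By the Hilbert space central limit theorem, (1) holds if $E\|\phi(X_1)\|^2$ and $E\|\psi(Y_1)\|^2$ are finite. The permutation distribution then converges almost surely to the null limit, under every dependence structure.

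**Classes that fail under $P$.** Let $X_1$ be uniform on $[0,1]$ and $Y_1=(X_1+X_1^2)/2$. Take the indicators of convex polygons with rational vertices in the unit square. Since $Q$ has a bounded density, this class is $Q$-Donsker [15, §2.7], and (1) holds. The data lie on a strictly convex arc, so the class shatters them and is not even $P$-Glivenko–Cantelli. Both resampled processes nevertheless converge almost surely in $W_2$.
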